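# Classification of simple modular Lie superalgebras whose even part is not almost simple modulo radical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a simple finite dimensional Lie superalgebra over an algebraically closed field of characteristic $p>5$. We prove that either the even part of $\mathfrak g$ is almost simple modulo its radical, or $\mathfrak g$ is known up to filtered deformation: it belongs to one of the series $\mathfrak{sl}$, $\mathfrak{osp}$, $\mathfrak{vect}$, $\mathfrak{svect}$, $\mathfrak h$, $\mathfrak k$, or is one of $\mathfrak{osp}(4|2;\alpha)$, $\mathfrak{ag}(2)$, $\mathfrak{ab}(3)$, $\mathfrak{kas}$, $\mathfrak{vle}$. No Cartan matrix, grading, $p$-structure or bound on the rank is assumed. This reduces the super Kostrikin–Shafarevich conjecture to the almost simple case. For every $p>2$, we also prove that a Lie superalgebra with solvable even part is solvable.

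## 1 Introduction

Throughout, $\mathbb K$ is an algebraically closed field of characteristic $p>2$. Lie (super)algebras and modules are finite dimensional, apart from some auxiliary prolongs and coinduced modules. A Lie algebra $L$ is *almost simple* if $S\subset L\subset\mathfrak{der}\,S$ for a simple $S$.

Let $X^{(\infty)}$ be the last term of the derived series of $X$. We say that $\mathfrak g$ is *of type $X$* if it has a filtration such that
$$X^{(\infty)}\subset\operatorname{gr}\mathfrak g\subset X .$$
This is the sense in which non-graded simple Lie algebras are said to be of Cartan type.

Let $\mathfrak{vect}(m;\underline N|n)$ be the Lie superalgebra of vector fields with coefficients in the divided power superalgebra $\mathcal O(m;\underline N|n)$. We need the following subalgebras.

- $\mathfrak{csvect}$ consists of the fields with constant divergence.
- $\mathfrak{ch}$ consists of the fields that multiply the standard even symplectic form by a constant.
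- $\mathfrak k(2k+1;\underline N|n)$ consists of the contact fields.
- $\mathfrak{kas}(1;\underline N|6)$ is the partial prolong in $\mathfrak k(1;\underline N|6)$ obtained by omitting, in degree 1, one of the two summands $\Lambda^3_\pm$ of $\Lambda^3\mathbb K^6$.
- $\mathfrak{vle}(3;\underline N|6)$ is the Cartan–Tanaka–Shchepochkina prolong in $\mathfrak{vect}(3;\underline N|6)$ of the superalgebra with components $\Lambda^2\mathbb K^3$, $\mathbb K^2\otimes\mathbb K^3$, $\mathfrak{sl}(2)\oplus\mathfrak{gl}(3)$ in degrees $-2,-1,0$.

The last two are the modular versions of $E(1,6)$ and $E(3,6)$, see [Sh, CK].

### 1.1 Main results

Bouarroudj, Grozman and Leites [BGL] listed the modular Lie superalgebras with Cartan matrix as a step towards the classification of all simple ones. For $p>5$, the expected answer is the super Kostrikin–Shafarevich conjecture [L, Conjecture 1]. It says that every simple Lie superalgebra comes from a simple complex one, finite dimensional or vectorial, by reduction modulo $p$, passage to a subquotient, and deformation. We prove it, in the sense of "type" defined above, unless the even part is almost simple modulo its radical.

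**Theorem 1.1** (Section 4). *Let $p>2$. A Lie superalgebra is solvable if and only if its even part is solvable.*

**Theorem 1.2** (Sections 5–9). *Let $p>5$, and let $\mathfrak g$ be a simple Lie superalgebra such that $\mathfrak g_{\bar0}/\operatorname{rad}\mathfrak g_{\bar0}$ is not almost simple. Then one of the following holds.*

1. *$\mathfrak g$ is isomorphic to $\mathfrak{osp}(n|2k)$ with $n\ge3$ and $k\ge1$, or to $\mathfrak{osp}(4|2;\alpha)$, $\mathfrak{ag}(2)$ or $\mathfrak{ab}(3)$.*
2. *$\mathfrak g$ is of type $\mathfrak{pgl}(a|b)$ with $a,b\ge2$, or of type $\mathfrak{ch}(0|4)$.*
3. *$\mathfrak g$ is of type $\mathfrak{vect}(m;\underline N|n)$ or $\mathfrak{csvect}(m;\underline N|n)$, with $m\ge1$ and $n\ge2$.*
4. *$\mathfrak g$ is of type $\mathfrak{ch}(2k;\underline N|n)$ with $k\ge1$, or $\mathfrak k(2k+1;\underline N|n)$ with $k\ge0$; here $n\ge3$.*
5. *$\mathfrak g$ is of type $\mathfrak{kas}(1;\underline N|6)$ or $\mathfrak{vle}(3;\underline N|6)$.*

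**Corollary 1.3.** *For $p>5$, the even part of any simple Lie superalgebra has one, two or three non-abelian composition factors. At most one of them is non-classical.*

### 1.2 Remarks

1) The full conjecture is not proved here. The remaining case contains the queer, periplectic and pericontact series, the other series with $n$ small or $m=0$, and the analogs of $E(4,4)$ and $E(5,10)$.

2) We do not list the filtered deforms of each type. They can be interesting: the description of $E(3,8)$ in the errata to [CK] exhibits it as a deform of $\mathfrak{svect}(3|2)$.

3) Theorem 1.1 shows that the simple superalgebras with solvable even part found in [BGL] for $p=2$ have no analogs in odd characteristic.

### 1.3 Related results

1) For $p=0$, Theorem 1.1 and the finite dimensional classification are due to Kac [K1]. For the vectorial superalgebras, see [K2, Sh]. The filtration of Section 3 is the one used in [K1].

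2) For $p=2$, simple Lie superalgebras are reduced to simple Lie algebras in [BLLS].

3) For odd $p$, earlier classifications assume extra structure: a Cartan matrix [BGL], a prescribed even part [El, Me], or an algebraic supergroup with small even part [Z]; see also [BZ].

4) The pairs $(\mathfrak a,V)$ of Section 3 are modular versions of Galaev's skew-Berger algebras [Ga]. Lemma 3.2 is known in the theory of Lie algebroids and Jacobi brackets [GM, CM]. Identity (7.1) defines the triple systems classified for $p=0$ in [EKO].

## 2 Basics: Differentiably simple algebras

A *truncated polynomial algebra* is $\mathcal O=\mathbb K[x_1,\dots,x_M]/(x_i^p)$, where $M\ge0$. Its maximal ideal is denoted by $\mathfrak m$, and its top monomial by $\tau$. An algebra is *$D$-simple* if its product is non-zero and it has no proper non-zero ideals stable under a given set $D$ of derivations. We use the following known facts.

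**(B)** [Bl] A $D$-simple associative algebra is $\operatorname{Mat}_k(\mathcal O)$. A non-abelian minimal ideal of a Lie algebra $L$ is $S\otimes\mathcal O$ with $S$ simple, and $L$ acts on it through $(\mathfrak{der}\,S\otimes\mathcal O)\rtimes\mathfrak{der}\,\mathcal O$.

**(W)** [W, Sk] If $\mathcal O\ne\mathbb K$ is $D$-simple and $D\subset\mathfrak{der}\,\mathcal O$ is both a subalgebra and an $\mathcal O$-submodule, then $(\mathcal O,D)\simeq(\mathcal O(m;\underline N),\mathfrak{vect}(m;\underline N))$. In particular, $D$ is simple.

**(S)** [SF, Chapter 5] The dimension of an irreducible module over a solvable Lie algebra is a power of $p$.

Let a Lie algebra $L$ act on $\mathcal O$ so that $\mathcal O$ is $L$-simple. A *bundle* is an $\mathcal O$-module $E$ with an $L$-action satisfying the Leibniz rule. Its Fitting ideals are $L$-stable, so $E$ is free, and every subbundle is a direct summand. We write $E(0)=E/\mathfrak mE$ for the *fiber*. We will often use the following consequence:

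$$\text{an $L$-stable subspace of $\mathfrak mE$ is zero.}\tag{2.1}$$

Applying (2.1) to annihilators in the bundle $\operatorname{Hom}_{\mathbb K}(E,\mathbb K)$, we get:

$$\text{an $L$-stable subspace of $E$ containing $\tau E$ is equal to $E$.}\tag{2.2}$$

**Lemma 2.1.** *Let $L\subset\mathfrak{gl}(V)$ be irreducible, and let $A\subset\operatorname{End}V$ be a unital associative subalgebra normalized by $L$. Then $A\simeq\operatorname{Mat}_k(\mathcal O)$, and $\mathcal O$ is $L$-simple.*

*Proof.* Any non-zero $L$-stable subspace $B\subset A$ satisfies $BV=V$. Let $I$ be a minimal $L$-stable ideal of $A$. If $B\ne0$ is an $L$-stable ideal of $I$, then $IBI\ne0$, so $B=I$. Thus $I$ is $L$-simple and has a unit by (B). Since $IV=V$, this unit is $1$. ∎

## 3 What the linear part of a simple Lie superalgebra is

### 3.1 The filtration

Let $\mathfrak g$ be simple, with $\mathfrak g_{\bar1}\neq0$. Fix a maximal $\mathfrak g_{\bar0}$-submodule $\mathfrak g'_{\bar1}\subset\mathfrak g_{\bar1}$, and set
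$$\mathfrak g_{(-1)}=\mathfrak g,\qquad\mathfrak g_{(0)}=\mathfrak g_{\bar0}\oplus\mathfrak g'_{\bar1},\qquad\mathfrak g_{(i+1)}=\{x\in\mathfrak g_{(i)}\mid[x,\mathfrak g]\subset\mathfrak g_{(i)}\}.$$
By simplicity, the filtration terminates. Let $G=\bigoplus G_i$ be the associated graded superalgebra, and put
$$V=G_{-1},\qquad\mathfrak a=G_0,\qquad J=[V,G_1]\subset\mathfrak a .$$
The space $V$ is purely odd, and $G_i$ embeds in $\operatorname{Hom}(V,G_{i-1})$ for $i\ge0$. So $G_i$ has the parity of $i$.

We call $\mathfrak a$ the *linear part* of $\mathfrak g$. It is an irreducible subalgebra of $\mathfrak{gl}(V)$, and is the quotient of $\mathfrak g_{\bar0}$ by a nilpotent ideal. We have $\dim V\ge2$, since otherwise $\dim\mathfrak g\le2$. The elements of $G_1$ are anti-symmetric maps $\varphi\colon V\times V\to V$ with $\varphi(u,\cdot)\in\mathfrak a$. The operators $\varphi(u,\cdot)$ span the ideal $J$.

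Choose a linear section $u\mapsto\tilde u$ of $\mathfrak g_{\bar1}\to V$. Let $R(u,v)\in\mathfrak a$ be the image of $[\tilde u,\tilde v]$. The map $R$ is symmetric, and the Jacobi identity gives
$$R(u,v)w+R(v,w)u+R(w,u)v=0.\tag{3.1}$$
For $h\in\mathfrak a$ with a lift $\tilde h\in\mathfrak g_{\bar0}$, let $\psi_h(u)\in G_1$ be the class of $[\tilde h,\tilde u]-\widetilde{hu}$. Then
$$[h,R(u,v)]-R(hu,v)-R(u,hv)=\psi_h(u)(v,\cdot)+\psi_h(v)(u,\cdot).\tag{3.2}$$
Thus $R$ is $\mathfrak a$-equivariant modulo $J$. Since $\mathfrak g_{\bar0}=[\mathfrak g_{\bar1},\mathfrak g_{\bar1}]$, the values of $R$ span $\mathfrak a/J$.

**Lemma 3.1.** *If $\mathfrak a\ne J$, then every ad-nilpotent element of $\mathfrak a$ is nilpotent on $V$. Consequently, if $\mathfrak a$ has a non-zero abelian ideal, then $\mathfrak a=J$.*

*Proof.* If $h$ is ad-nilpotent, then some power $h^{p^j}$ commutes with $\mathfrak a$, so it is a scalar $\lambda$. The map $R\bmod J$ is equivariant for $h^{p^j}$ as well. Hence $2\lambda R\equiv0$, and $\lambda=0$. By Engel's theorem, an ideal of $\mathfrak a$ consisting of nilpotent operators is zero. ∎

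### 3.2 Symbols

Let $\mathcal O\neq\mathbb K$ be a commutative unital subalgebra of $\operatorname{End}V$ normalized by $\mathfrak a$. By Lemma 2.1, it is an $\mathfrak a$-simple truncated polynomial algebra. So $V$ is a bundle; let $r$ be its rank. The *symbol* of $h\in\mathfrak a$ is $\pi(h)=\operatorname{ad}h|_{\mathcal O}$. Put $D=\pi(\mathfrak a)$, which is non-zero.

**Lemma 3.2.** *Let $\varphi\colon V\times V\to V$ be anti-symmetric, and suppose that $\varphi(u,fv)=f\varphi(u,v)+a(u)(f)\,v$ for a linear map $a\colon V\to\mathfrak{der}\,\mathcal O$. If $r\ge2$, then $a$ is $\mathcal O$-linear. If $V=\mathcal O$, then*
$$a(f)=\Lambda(f,\cdot)+fZ\tag{3.3}$$
*for an anti-symmetric biderivation $\Lambda$ and a derivation $Z$.*

*Proof.* Expanding $\varphi(gu,fv)$ in two ways gives
$$\big(a(gu)-g\,a(u)\big)(f)\,v=-\big(a(fv)-f\,a(v)\big)(g)\,u .$$
If $r\ge2$, take distinct basis vectors for $u$ and $v$. If $r=1$, take $u=v=1$. ∎

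The lemma applies to each $\varphi\in G_1$, with $a_\varphi(u)=\pi(\varphi(u,\cdot))$. For $r=1$, the values of all the corresponding $\Lambda$'s span an $\mathfrak a$-stable subspace of $\mathcal O$. So (2.1) gives the following alternative:

$$\text{$\pi(J)$ is an $\mathcal O$-module, or else $r=1$ and $\Lambda(0)\ne0$ for some $\varphi\in G_1$.}\tag{3.4}$$

## 4 Lie superalgebras with solvable even part

*Proof of Theorem 1.1.* A non-solvable Lie superalgebra has a simple subquotient. So it suffices to show that the linear part $\mathfrak a$ of a simple $\mathfrak g$ is not solvable. Suppose it is.

Let $\mathfrak z=\mathfrak a\cap\mathbb K$, and let $I/\mathfrak z$ be a minimal ideal of $\mathfrak a/\mathfrak z$. It is abelian, and of odd dimension by (S). The commutator is an invariant alternating form on it with values in $\mathfrak z$. This form has a radical, so it vanishes. Thus $I$ is abelian and generates an algebra $\mathcal O\neq\mathbb K$. By Lemma 3.1, $D=\pi(J)$. We apply (3.4).

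Suppose that $D$ is an $\mathcal O$-module. By (2.1), there are $Y\in D$ and $x\in\mathcal O$ with $Y(x)$ invertible. The identity
$$[Y,xfY]-[xY,fY]=2f\,Y(x)\,Y\tag{4.1}$$
shows that the subalgebra $\mathcal OY$ is perfect.

Otherwise, choose $x,y\in\mathfrak m$ with $\Lambda(x,y)$ invertible. The fields $a(x^2),a(y^2)\in D$ preserve $\mathfrak m$. They act on $\mathfrak m/\mathfrak m^2$ by $z\mapsto2\Lambda(x,z)x$ and $z\mapsto2\Lambda(y,z)y$, and these operators generate $\mathfrak{sl}(2)$.

In both cases $D$ is not solvable, a contradiction. ∎

**From now on, $p>5$.**

## 5 Linear Lie algebras transitive on spheres

This is the only place in the proof of Theorem 1.2 where deep classification results enter. We use two of them.

**(C)** [St, Sk] A non-classical simple Lie algebra $S$ is of Cartan type. In particular, $S\subset\mathfrak{der}\,\mathcal O$ for a truncated polynomial algebra $\mathcal O$, all derivations of $S$ are induced by elements of $\mathfrak{der}\,\mathcal O$, and $S\cap\mathfrak m^4\mathfrak{der}\,\mathcal O\ne0$.

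**(F)** [LSS] For $p>3$, simple algebraic groups have the same factorizations as for $p=0$. In particular, the connected irreducible subgroups of $SO(W)$ transitive on the unit sphere are $SO(W)$, $G_2\subset SO_7$, $Spin_7\subset SO_8$, $Spin_9\subset SO_{16}$ and $Sp_2\cdot Sp_{2k}\subset SO_{4k}$.

**Lemma 5.1.** *Let $\mathfrak l\subset\mathfrak o(W)$ be irreducible, and suppose that $\mathfrak lw=w^\perp$ for every non-isotropic $w$. Then $\mathfrak l$ is the Lie algebra of one of the groups in (F).*

*Proof.* An ad-nilpotent element of $\mathfrak l$ has a single eigenvalue on $W$. Since the element is skew, this eigenvalue is $0$. In particular, $\mathfrak l$ has no abelian ideals.

Let $b\neq0$ be isotropic. Then $(\mathfrak lb)^\perp$ is totally isotropic. Indeed, if it contained a non-isotropic $w$, then $b\perp\mathfrak lw=w^\perp$, and so $b\in\mathbb Kw$.

Suppose that some minimal ideal of $\mathfrak l$ is not classical simple. If it is $S\otimes\mathcal O$ with $\mathcal O\ne\mathbb K$, put $\mathfrak l_i=S\otimes\mathfrak m^i$. If it is a non-classical simple $S$, put $\mathfrak l_i=S\cap\mathfrak m^{i+1}\mathfrak{der}\,\mathcal O$. In either case $\mathfrak l_3\ne0$ and $[\mathfrak l,\mathfrak l_{i+1}]\subset\mathfrak l_i$. The subalgebra $\mathfrak l_1$ consists of nilpotent operators and normalizes $\mathfrak l_3$.

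Choose $b\neq0$ in $\mathfrak l_3W$ with $\mathfrak l_1b=0$. Then $\mathfrak l_3$ kills $b$, $xb$ and $xyb$ for all $x,y\in\mathfrak l$, so these vectors are orthogonal to $b$. It follows that
$$(xyzb,b)=-(zyxb,b)=-(xyzb,b),$$
so this number is $0$. Hence $\mathbb Kb+\mathfrak lb+\mathfrak l\mathfrak lb\subset(\mathfrak lb)^\perp$. Being totally isotropic, $(\mathfrak lb)^\perp$ lies in $\mathfrak lb$. So $\mathfrak lb$ is a non-zero isotropic submodule, a contradiction.

Thus the socle $\mathfrak s$ of $\mathfrak l$ is a sum of classical simple Lie algebras, and $\mathfrak{der}\,\mathfrak s$ is the Lie algebra of the adjoint group. The $p$-closure of $\mathfrak l$ in $\mathfrak o(W)$ has no center, so it embeds in $\mathfrak{der}\,\mathfrak s$. Therefore $W$ is a restricted irreducible module over an algebra with a triangular decomposition. It has a unique highest weight line, which generates it under the negative root vectors. So $W$ is irreducible over $\mathfrak s$.

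By Curtis's theorem, $W$ comes from a module over the simply connected group. Let $H\subset SO(W)$ be the image of this group. The center of $H$ lies in $\{\pm1\}$, so $\operatorname{Lie}H=\mathfrak{der}\,\mathfrak s$. By Schur's lemma, $\mathfrak l\subset\operatorname{Lie}H$. Thus all $H$-orbits on the sphere are open, and $H$ is transitive on it. For the groups in (F) we have $\mathfrak{der}\,\mathfrak s=\mathfrak s$, whence $\mathfrak l=\operatorname{Lie}H$. ∎

## 6 Main steps of the classification

Hereafter $\mathfrak g$ satisfies the hypotheses of Theorem 1.2. So $\mathfrak a/\operatorname{rad}\mathfrak a$ is not almost simple.

### 6.1 Step 1: Excluding Heisenberg relations

**Lemma 6.1.** *Let $G_1\ne0$. Let $a,b\in\mathfrak a$ satisfy $(\operatorname{ad}a)^i=(\operatorname{ad}b)^j=0$ on $\mathfrak a$, where $i+j\le p$. If $c=[a,b]$ commutes with $a$ and $b$, then $c$ is nilpotent.*

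*Proof.* On bilinear maps $V\times V\to V$, define
$$(A\varphi)(u,v)=a\varphi(u,v)-\varphi(u,av),\qquad(B\varphi)(u,v)=b\varphi(u,v)-\varphi(bu,v).$$
Then $[A,B]\varphi=c\circ\varphi$, and $A^i\varphi=B^j\varphi=0$ for $\varphi\in G_1$.

Compose $\varphi$ with the Fitting projection onto the part of $V$ where $c$ is invertible, and replace $B$ by $c^{-1}B$. Now $[A,B]=1$. Suppose that the projection $\varphi'$ is non-zero, and take $i$ minimal with $A^i\varphi'=0$. Then $\chi=A^{i-1}\varphi'\ne0$ is killed by $A$ and by $B^l$, where $l=i+j-1<p$. This contradicts $A^lB^l\chi=l!\,\chi$.

So the values of all $\varphi\in G_1$ lie in the generalized kernel of $c$. These values span a non-zero submodule, that is, all of $V$. ∎

### 6.2 Step 2: The three cases

**Proposition 6.2.** *One of the following holds.*

- **Case I.** *Some perfect ideal $I$ of $\mathfrak a$, simple modulo scalars, generates $\operatorname{End}U\otimes1$, where $V=U\otimes W$ and $\dim U,\dim W\ge2$.*
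- **Cases II and III.** *Some ideal $\mathfrak b$ of $\mathfrak a$ generates a unital associative algebra with center $\mathcal O\ne\mathbb K$, and $\mathfrak b=\ker\pi$. In Case II, $\pi(J)\ne0$. In Case III, $\pi(J)=0$.*

*Proof.* Suppose that some ideal generates an algebra with center $\mathcal O'\ne\mathbb K$. Let $\mathfrak b$ be the centralizer of $\mathcal O'$ in $\mathfrak a$. The center $\mathcal O$ of the algebra generated by $\mathfrak b$ contains $\mathcal O'$. So its centralizer is again $\mathfrak b$, and we are in Case II or III.

Otherwise, by Lemma 2.1, every ideal generates a matrix algebra over $\mathbb K$, and hence acts completely reducibly. Let $\mathfrak z=\mathfrak a\cap\mathbb K$, and let $I/\mathfrak z$ be a minimal ideal of $\mathfrak a/\mathfrak z$. We claim that it is simple.

Suppose that $I/\mathfrak z$ is abelian. The ideal $I$ itself is not abelian, so $[a,b]=1$ for some $a,b\in I$. Then $G_1\ne0$ by Lemma 3.1. This contradicts Lemma 6.1 with $i=j=3$.

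Suppose that $I/\mathfrak z=S\otimes\mathcal O$ with $\mathcal O\ne\mathbb K$. Let $d=\deg\tau$, an even number $\ge6$. Let $I_j$ be the preimage of $S\otimes\mathfrak m^j$, so that $[\mathfrak a,I_j]\subset I_{j-1}$ and $I_j=\mathfrak z$ for $j>d$. Put $P=I_{d/2}$. We show that the non-zero ideal $[P,P]$ of $I$ consists of nilpotent operators, which contradicts complete reducibility.

If $G_1=0$, this follows from Lemma 3.1. Let $G_1\ne0$. For $a\in P$ and $c\in I_{d-1}$, we have $(\operatorname{ad}a)^4=(\operatorname{ad}c)^3=0$ and $[a,c]\in\mathfrak z$. By Lemma 6.1, $[P,I_{d-1}]=0$. Hence $(\operatorname{ad}a)^3=0$, and $[P,P]$ is central in $P$. By Lemma 6.1 again, $[P,P]$ is spanned by commuting nilpotent operators. This proves the claim.

Since $\mathfrak a/\mathfrak z$ is not almost simple, it has two minimal ideals. The derived algebras of their preimages are perfect and commute. This gives Case I. ∎

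## 7 The answer: The case where $V$ is a tensor product

In Case I, $\mathfrak a$ normalizes $\operatorname{End}U$, so $\mathfrak a\subset\mathfrak{gl}(U)+\mathfrak{gl}(W)$. Twice we use that a function regular outside a subset of codimension $\ge2$ of a vector space is a polynomial.

### 7.1 The subcase $G_1\neq0$

Let $\varphi\in G_1$. For generic $x,y\in U$ and $a,b\in W$,
$$\varphi(x\otimes a,y\otimes b)\in(U\otimes b+y\otimes W)\cap(U\otimes a+x\otimes W)=\langle x\otimes b,\;y\otimes a\rangle .$$
The two vectors on the right are independent outside a subset of codimension $\ge2$, so the coefficients are polynomials. By homogeneity and anti-symmetry, they are $\theta(a,y)$ and $-\theta(b,x)$ for a bilinear form $\theta$. In matrix notation, $\varphi(u,v)=u\theta v-v\theta u$. So $G_1$ is a submodule of $V^*$, and therefore $G_1=V^*$.

An element of the second prolong of $\mathfrak{gl}(U)+\mathfrak{gl}(W)$ is a linear map $u\mapsto\theta(u)$ with $u\theta(u)v=v\theta(u)u$ for all $v$. Then $u\theta(u)$ and $\theta(u)u$ are the same scalar $\lambda(u)$. If $\lambda=0$, then $\theta=0$. If $\lambda\ne0$, then $u$ is a square matrix and $\det u$ divides the quadratic form $\lambda$, so $\dim U=\dim W=2$.

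Thus the complete prolong of $\mathfrak{gl}(U)+\mathfrak{gl}(W)$ is $\mathfrak{pgl}(\dim U|\dim W)$, except that the prolong of $\mathfrak{gl}(2)+\mathfrak{gl}(2)=\mathfrak{co}(4)$ is $\mathfrak{ch}(0|4)$. The superalgebra $G$ contains the whole odd part of this prolong. This is item 2 of Theorem 1.2.

### 7.2 The subcase $G_1=0$

Now $\mathfrak g=\mathfrak a\oplus V$, and the bracket $R$ is equivariant and spans $\mathfrak a$. By Lemma 3.1, $\mathfrak a$ has no abelian ideals, so $I$ is simple.

Since $\mathfrak a\ne I$, the map $R\bmod I$ provides a non-zero $I$-invariant form $\beta$ on $U$. It is non-degenerate and unique up to a factor, so $\beta(y,x)=\varepsilon\beta(x,y)$ with $\varepsilon=\pm1$. The normalizer of $I$ preserves $\mathbb K\beta$, so $\mathfrak a\subset\mathfrak{aut}(\beta)\oplus\mathfrak{gl}(W)$. Write $R=R_U+R_W$ accordingly. By $I$-invariance,
$$R_W(x\otimes a,y\otimes b)=\beta(x,y)\rho(a,b),\qquad\rho(b,a)=\varepsilon\rho(a,b).$$
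The values of $\rho$ span an irreducible subalgebra $\mathfrak l\subset\mathfrak{gl}(W)$.

**a) $\dim U\ge3$ and $\dim W\ge4$.** Apply (3.1) to $x\otimes a$, $y\otimes b$, $z\otimes c$ with generic $x,y,z$. It shows that $\rho(a,b)c\in\langle a,b,c\rangle$. As above, it follows that
$$\rho(a,b)c=\lambda(b,c)a+\varepsilon\lambda(a,c)b+\mu(a,b)c$$
for unique, hence $\mathfrak l$-invariant, bilinear forms $\lambda\neq0$ and $\mu$. The condition that $\rho(a,b)$ preserve $\lambda$ gives $\mu=0$ and $\lambda(b,a)=-\varepsilon\lambda(a,b)$.

So $R_W$ is the same as in the ortho-symplectic superalgebra built on $\beta$ and $\lambda$. Identity (3.1) with independent $a,b,c$ determines $R_U$ from $R_W$. Hence $\mathfrak g$ is ortho-symplectic.

**b) $\dim U=2$.** Here $\mathfrak a=\mathfrak{sl}(2)\oplus\mathfrak l$. By equivariance,
$$R_U(x\otimes a,y\otimes b)z=\gamma(a,b)\big(\beta(x,z)y+\beta(y,z)x\big)$$
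for a non-degenerate $\mathfrak l$-invariant symmetric form $\gamma$. Let $\beta(x,y)=1$ and $v=x\otimes a+y\otimes b$. Then $R(v,v)v=0$ gives
$$\rho(a,b)a=\gamma(a,b)a-\gamma(a,a)b.\tag{7.1}$$
So Lemma 5.1 applies to $\mathfrak l$.

If $\mathfrak l=\mathfrak o(4)$, then $R$ has three coefficients, (3.1) says that their sum is zero, and $\mathfrak g=\mathfrak{osp}(4|2;\alpha)$. If $\mathfrak l=\mathfrak{sl}(2)\oplus\mathfrak{sp}(2k)$ with $k\ge2$, take $\mathfrak{sp}(2k)$ for $I$ and apply a).

In the other cases, $\mathfrak l$ is simple and occurs once as a composition factor of $\Lambda^2W$. So $\rho$ is unique up to a factor, which is fixed by (7.1). For $\mathfrak l=\mathfrak o(n)$, $\mathfrak g(2)$ and $\mathfrak{spin}(7)$, we therefore get the known superalgebras $\mathfrak{osp}(n|2)$, $\mathfrak{ag}(2)$ and $\mathfrak{ab}(3)$, see [BGL].

For $\mathfrak{spin}(9)$, choose weight vectors with $\gamma(w_\lambda,w_{-\lambda})=1$, where $\lambda=\frac12(1,1,1,1)$. The element $\rho(w_\lambda,w_{-\lambda})$ acts on $w_\mu$ by $c\cdot(\lambda,\mu)$, and (7.1) gives $c=1$. Take $\mu=\frac12(-1,-1,-1,1)$. Then $\rho(w_\mu,w_{-\lambda})=0$, because $\mu-\lambda$ is not a root. The polarization of (7.1) now gives $(\lambda,\mu)=1$. But $(\lambda,\mu)=-\frac12\ne1$, so this case does not occur.

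**c) $\dim U\ge3$ and $\dim W\le3$.** Since $\mathfrak a$ is not almost simple, the centralizer $\mathfrak a\cap\mathfrak{gl}(W)$ of $I$ contains a minimal ideal of $\mathfrak a$. For dimension reasons, this ideal is simple and generates $\operatorname{End}W$. Interchanging $U$ and $W$, we return to a) or b), unless both dimensions are 3. In that case $\rho$ is a non-zero equivariant map $S^2W\to\mathfrak o(3)$, and no such map exists.

Thus $G_1=0$ leads to item 1 of Theorem 1.2.

## 8 The answer: The case where $\pi(J)\ne0$

**Lemma 8.1.** *Let $\mathcal O$ be as in Section 3.2, with $r\ge2$ and $\pi(J)\ne0$. Then $\mathcal OJ\supset\operatorname{End}_{\mathcal O}V$.*

*Proof.* For $\varphi\in G_1$ and $u\in V$, we have
$$\varphi(fu,\cdot)=f\varphi(u,\cdot)-e_f,\qquad\text{where }e_f(v)=a_\varphi(v)(f)\,u.\tag{8.1}$$
By Lemma 3.2, the forms $v\mapsto a_\varphi(v)(f)$ are $\mathcal O$-linear. They generate a non-zero subbundle of $\operatorname{Hom}_{\mathcal O}(V,\mathcal O)$, and hence all of it, since $V$ is irreducible. ∎

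### 8.1 Rank one does not occur

**Lemma 8.2.** *Let $\mathcal O$ be $D$-simple, with no $D$-stable unital subalgebras other than $\mathbb K$ and $\mathcal O$. Suppose that $D$ contains all the fields (3.3) for some $\Lambda$ and $Z$ with $\Lambda(0)\ne0$. Then $D$ is almost simple.*

*Proof.* Let $D'\ne0$ be an ideal of $D$. Its invariants in $\mathcal O$ form a proper $D$-stable subalgebra, so they are constants. Hence the algebra generated by $\mathcal O$ and $D'$ has centralizer $\mathbb K$ in $\operatorname{End}\mathcal O$. By Lemma 2.1 for $L=\mathcal O\rtimes D$, this algebra is $\operatorname{End}\mathcal O$. So $\mathcal O$ is $D'$-simple.

Say that a subalgebra has property $P_d$ if, for each $x\in\mathfrak m$, it contains a field congruent to $x^d\Lambda(x,\cdot)$ modulo $\mathfrak m^{d+1}\mathfrak{der}\,\mathcal O$. The algebra $D$ has $P_1$, $P_2$ and $P_3$.

Let $\mathcal O$ be $L$-simple, where $L$ has $P_1$, and let $L'\neq0$ be an ideal of $L$. By (2.1), the values of $L'$ at $0$ form a non-zero space. It is stable under the operators $Y\mapsto Y(x)\Lambda(x,\cdot)(0)$, so it contains every $\Lambda(x,\cdot)(0)$. Bracketing with fields of $L'$ that have these values, we see that $P_d$ for $L$ implies $P_{d-1}$ for $L'$, where $d=2,3$.

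So every non-zero ideal of $D$ has $P_1$ and $P_2$, and no two such ideals commute. Every non-zero ideal of such an ideal has $P_1$, so it is not solvable, as in Section 4. By (B), the algebra $D$ has a unique minimal ideal, and this ideal is simple. ∎

Suppose that $r=1$ in Case II. Then $\mathfrak b\subset\mathcal O$ is abelian, so $\mathfrak a=J$.

Let $\mathcal O'$ be a $D$-stable subalgebra with $\mathbb K\ne\mathcal O'\ne\mathcal O$. By Lemma 8.1 applied to $\mathcal O'$, the Lie algebra $\operatorname{End}_{\mathcal O'}V\subset\mathcal O'\mathfrak a$ normalizes $\mathcal O$. So the fiber of $\mathcal O$ over $\mathcal O'$ is a non-central abelian ideal of a general linear Lie algebra, which is impossible.

Now (3.4), (W) and Lemma 8.2 show that $D=\mathfrak a/\mathfrak b$ is almost simple. This contradicts our hypothesis. Hence $r\ge2$.

### 8.2 The linear part

By Lemma 8.1, $\mathcal O\mathfrak b$ is an ideal of $\mathfrak{gl}(r;\mathcal O)$. If its fiber is scalar, then $\mathfrak b\subset\mathcal O$ by (2.1). In that case $\mathfrak a=J$, and $D$ is simple by (W), contrary to our hypothesis. So the values of $\mathfrak b$ at $0$ include $\mathfrak{sl}(r)$.

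We claim that $J\supset\mathfrak{sl}(r;\mathcal O)$. For $k\in\mathfrak b$, the ideal $J\cap\mathfrak b$ contains
$$y_f=[\varphi(fu,\cdot),k]=f[\varphi(u,\cdot),k]-[e_f,k].$$
Choose $\varphi$, $u$, $k$ and a coordinate $x=x_1$ so that $[e_x,k]$ is not scalar at $0$. Applying $\operatorname{ad}\mathfrak b$ to $y_{x^2}$, we obtain elements $xb\in J\cap\mathfrak b$ with arbitrary $b(0)\in\mathfrak{sl}(r)$. Next, $[y_\tau,xb]=\tau[[e_x,k],b]$. Applying $\operatorname{ad}\mathfrak b$ again, we get $\tau\,\mathfrak{sl}(r)\subset J$. The claim follows from (2.2).

Any $\mathfrak{sl}(r;\mathcal O)$-invariant symmetric $\mathbb K$-bilinear form $B$ on $\mathcal O^r$ vanishes. For $r\ge3$, this is clear from the weights. For $r=2$ and a basis $v_1,v_2$, the weights leave only the values $B(fv_1,gv_2)$. Invariance gives $B(fgv_1,v_2)=-B(fv_1,gv_2)$, and the case $g=1$ shows that these are zero.

Applied to $R\bmod J$, this gives $\mathfrak a=J$. By (W), $(\mathcal O,D)=(\mathcal O(m;\underline N),\mathfrak{vect}(m;\underline N))$.

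### 8.3 Identification

Write $V=\bigoplus\mathcal O\partial_{\xi_i}$. An element of $G_j$, where $j\ge1$, is an anti-symmetric $(j+1)$-linear map. By Lemma 3.2, its symbol is $\mathcal O$-multilinear. After subtracting a vector field with the same symbol, the map itself becomes $\mathcal O$-multilinear. Hence $G\subset\mathfrak{vect}(m;\underline N|r)$, graded by the degree in $\xi$.

Let $\Gamma\subset\mathfrak{vect}(m;\underline N|r)$ be the associated graded of $G$ for the standard filtration by total degree. It is also an associated graded of $\mathfrak g$: identify $\mathfrak g$ with $G$ linearly, and add to the total degree a large multiple of the degree in $\xi$.

The space of symbols $a_\varphi$ is stable under $\mathfrak{sl}(r;\mathcal O)$, and their values span $D$. So this space is $\operatorname{Hom}_{\mathcal O}(V,D)$. Therefore $\Gamma$ contains all $\xi_i\partial_j$, where $\partial_j=\partial_{x_j}$, as well as $V$ and $\mathfrak{sl}(r;\mathcal O)$. For $l\ne i$ and $g\in\mathcal O$, it contains
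$$Z_{li}=[g\xi_l\partial_{\xi_i},\xi_i\partial_1]=g\xi_l\partial_1+(\partial_1g)\xi_l\xi_i\partial_{\xi_i}.$$
For $l\ge3$, we have
$$[Z_{l1}+Z_{l2},\;x_1\xi_2\cdots\xi_{l-1}\partial_{\xi_1}]=2g\,\xi_l\xi_2\cdots\xi_{l-1}\partial_{\xi_1}.$$
By induction, $\Gamma\supset\mathcal O\,\xi_2\cdots\xi_r\partial_{\xi_1}$.

Recall that $\mathfrak{csvect}^{(\infty)}$ is spanned by the fields $D_{ab}(F)=\pm(\partial_aF)\partial_b\pm(\partial_bF)\partial_a$, where $a$ and $b$ are even or odd coordinates. This span contains every divergence-free field of degree $<r$ in $\xi$.

For the top monomial $F$, we have just found $D_{\xi_1\xi_1}(F)$ in $\Gamma$. Applying $\mathfrak{sl}(r)$ and the $\xi_i\partial_j$, which kill $F$, we get all $D_{ab}(F)$. Applying partial derivatives, we get $\Gamma\supset\mathfrak{csvect}^{(\infty)}$.

Suppose that $\Gamma\not\subset\mathfrak{csvect}$. Applying constant and linear fields, we find a field in $\Gamma$ with divergence $x_1$. Its brackets with the fields $D_{x_1\xi_i}(F)$, for arbitrary $F$, have divergences $\pm\partial_{\xi_i}F$. So $\Gamma$ contains all fields of degree $<r$ in $\xi$. By the computation (4.1), these generate $\mathfrak{vect}(m;\underline N|r)$.

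This is item 3 of Theorem 1.2.

## 9 The answer: The case where $\pi(J)=0$

We may assume that Case I does not hold. Since $J\subset\mathfrak b\ne\mathfrak a$, the algebra $\mathfrak a$ has no abelian ideals. The map $\sigma=\pi\circ R$ is symmetric and equivariant, and its values span $D$. It has zero radical, since $V$ is irreducible.

### 9.1 The shape of $\sigma$

Let $A\simeq\operatorname{Mat}_k(\mathcal O)$ be the algebra generated by $\mathfrak b$. The elements of $\mathfrak b$ are skew for $\sigma$. So $A$ has an involution $*$, commuting with $\operatorname{ad}\mathfrak a$, such that $\sigma(au,v)=\sigma(u,a^*v)$. By (2.1), $f^*-f=0$ for $f\in\mathcal O$. Thus
$$\sigma(fu,v)=\sigma(u,fv).\tag{9.1}$$

An $\mathcal O$-linear involution of $\operatorname{Mat}_k(\mathcal O)$ comes from a form which is constant in a suitable basis. So $V=U\otimes E$, where $E$ is a free $\mathcal O$-module of some rank $e$, and $U=\mathbb K^k$ carries a non-degenerate form $\beta$, symmetric or anti-symmetric. Moreover,
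$$\sigma(x\otimes a,y\otimes b)=\beta(x,y)X(a,b),$$
where $X\colon E\otimes_{\mathcal O}E\to D$ is $\mathbb K$-linear and has the same symmetry as $\beta$. If $\beta$ is symmetric, then $k\ge3$, because $A$ is generated by skew elements. If $\beta$ is anti-symmetric, then $e\ge2$, because $X\ne0$. In both cases $r=ke\ge3$.

Each $h\in\mathfrak a$ is uniquely a sum $h_U+h_E$, where $h_U\in\mathfrak{aut}(\beta)\otimes\mathcal O$ and $h_E$ is an operator on $E$ with symbol $\pi(h)$. The map $h\mapsto h_E$ is a homomorphism that kills $\mathfrak b$. So it defines an action $Y\mapsto Y_E$ of $D$ on $E$.

Put $\mathfrak n=\mathcal O\mathfrak a\cap\operatorname{End}_{\mathcal O}V$, and write $\mathfrak b(0)$ for the fiber of $\mathcal O\mathfrak b$. Then $\mathfrak n(0)\subset\mathfrak{aut}(\beta)+\mathfrak{gl}(E(0))$, and $\mathfrak b(0)$ is an ideal of $\mathfrak n(0)$ irreducible on $U$.

The algebra $\mathfrak n(0)$ contains no operator of rank 1. For $e=1$, this is clear, since $\mathfrak n(0)\subset\mathfrak{co}(U)$. For $e\ge2$, the image of such an operator would lie in $U\otimes a+x\otimes E(0)$ for all generic $x$ and $a$, and these spaces have zero intersection.

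**Proposition 9.1.** *One of the following holds.*

*a) $E=\mathcal O$, the form $\beta$ is symmetric, and $\sigma(u,v)=X_{\beta(u,v)}$, where $X_f=\Lambda(f,\cdot)+fZ$ as in (3.3). If $\Lambda\ne0$, then $\Lambda(0)\neq0$ and $\mathfrak b(0)=\mathfrak o(U)$. If $\Lambda=0$, then $\mathfrak b(0)$ is one of the algebras of Lemma 5.1, and $\mathfrak n(0)\subset\mathfrak b(0)+\mathbb K$.*

*b) $k=2$, $e=3$, and $X\colon\Lambda^2_{\mathcal O}E\to D$ is an isomorphism of $\mathcal O$-modules.*

*Proof.* For a multilinear map $F$ with values in an $\mathcal O$-module, put $\delta^i_fF=F(\dots,fv_i,\dots)-fF$. These operations commute, and $\delta^1_f\sigma=\delta^2_f\sigma$ by (9.1). Applying $\delta^1_{f_1}\delta^2_{f_2}\delta^3_{f_3}$ to (3.1), we get
$$\sum_{\text{cyclic}}(\delta^1_{f_1}\delta^2_{f_2}\sigma)(v_1,v_2)(f_3)\,v_3=0.$$
Since $r\ge3$, generic $v_1,v_2,v_3$ are part of an $\mathcal O$-basis. So $\delta^1_{f_1}\delta^2_{f_2}\sigma=0$. Therefore
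$$\Lambda_{u,v}(f,g):=(\delta^1_f\sigma)(u,v)(g)$$
is $\mathcal O$-bilinear in $u,v$ and is a biderivation in $f,g$.

Put $Q_{f,g}=\delta^1_f\delta^2_gR$. Applying $\delta^1_f\delta^2_g$ to (3.1), we get
$$Q_{f,g}(u,v)w=-\Lambda_{v,w}(g,f)u-\Lambda_{u,w}(f,g)v.\tag{9.2}$$
So $Q_{f,g}(u,v)\in\mathfrak n$. For $f=g$ and $u=v$, this operator has rank $\le1$ at $0$, so it vanishes there. By (2.1), $\Lambda$ is anti-symmetric in $f,g$, and hence so is $Q$. By (9.1), $Q_{f,g}-Q_{g,f}$ takes values in $\mathcal O\mathfrak b$. Thus $Q_{f,g}(u,v)\in\mathcal O\mathfrak b$.

*Suppose that $\Lambda\neq0$.* Then $\Lambda(0)\ne0$ by (2.1). For suitable $f,g$ and generic $u,v$, formula (9.2) gives a non-zero element of $\operatorname{End}U\otimes1$ with image in $\langle u,v\rangle$. This image has the form $U'\otimes E(0)$, which forces $e=1$. The operators (9.2) then span $\mathfrak o(U)$ at $0$, and we are in case a).

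*Suppose that $\Lambda=0$.* Then $\sigma$ is $\mathcal O$-bilinear, and $D=\mathfrak{vect}(m;\underline N)$ by (W). The map $\rho_f=\delta^1_fR$ takes values in $\mathfrak n$. Applying $\delta^3_f$ to (3.1), we get
$$\sigma(u,v)(f)\,w+\rho_f(w,v)u+\rho_f(w,u)v=0.\tag{9.3}$$
Taking $u=v$, we see that $\mathfrak n(0)v=V(0)$ whenever $\sigma(v,v)(0)\ne0$.

If $\beta$ is symmetric, such a $v$ can be chosen of the form $x\otimes a$. Then $\mathfrak n(0)v\subset U\otimes a+x\otimes E(0)$, so $e=1$. Lemma 5.1 applies to the projection of $\mathfrak n(0)$ to $\mathfrak o(U)$. The ideal $\mathfrak b(0)$ acts irreducibly, so it equals this projection. We are again in case a).

If $\beta$ is anti-symmetric, take $v=x\otimes a+y\otimes b$. Then $\mathfrak n(0)v\subset U\otimes\langle a,b\rangle+\langle x,y\rangle\otimes E(0)$, so $k=2$ or $e=2$.

Let $e=2$. Then $D=\mathcal O\partial$. By (S), the solvable algebra $\mathfrak m\partial$ preserves a line $\ell$ in the plane $\tau E$. The space $E'=\sum_i\partial_E^i\ell$ is stable under $\mathcal O$ and $D$. The operator $\partial_E^{\dim\mathcal O}$ commutes with $\mathfrak a$, so it is a scalar, and $\dim E'\le\dim\mathcal O$. Then $U\otimes E'$ is a proper submodule of $V$, a contradiction.

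So $k=2$ and $e\ge3$. The $E$-component of $\rho_f(w,v)$ is $\Theta_f(\sigma(w,v))$, where $\Theta_f(Y)=(fY)_E-fY_E$. Since $Q=0$, the map $\Theta_f$ is $\mathcal O$-linear.

Pass to fibers and put $\gamma_f(a,b)=X(a,b)(f)$. In (9.3), take $u=v=x\otimes a+y\otimes b$ and $w=x\otimes c$, where $\beta(x,y)=1$. We get
$$\Theta_f(X(c,b))\,a\equiv-\gamma_f(a,b)\,c\pmod{\langle a,b\rangle}.$$
Together with anti-symmetry in $b,c$, this shows that $\Theta_f(X(c,b))$ differs by a scalar from the operator $a\mapsto\gamma_f(a,c)b-\gamma_f(a,b)c$.

Hence, if $0\neq\kappa\in\Lambda^2E(0)$ lies in $\ker X$, then every product $\kappa\gamma_f\in\operatorname{End}E(0)$ is scalar. The forms $\gamma_f$ have no common kernel, because $\sigma$ embeds $V$ in $\operatorname{Hom}_{\mathcal O}(V,D)$ as a subbundle. So $\kappa$ is invertible, and all $\gamma_f$ are proportional to $\kappa^{-1}$. Then $\ker X$ is a hyperplane, and so it contains a non-invertible $\kappa\ne0$, a contradiction.

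Thus $X$ is an isomorphism. The stabilizer $\mathfrak mD$ acts on $D(0)=\Lambda^2E(0)$ as the full $\mathfrak{gl}(m)$, and it acts through $\mathfrak{gl}(E(0))$. Hence $\binom e2\le e$, so $e=3$. This is case b). ∎

### 9.2 The superalgebra $G$ in case a)

Put $n=\dim U$. For $h\in\mathfrak a$, write $h_E=\pi(h)+c$ with $c\in\mathcal O$. Equivariance of $\sigma$ means that
$$[\pi(h),X_f]=X_{\pi(h)f+2cf}.\tag{9.4}$$

**Lemma 9.2.** *The only $D$-stable unital subalgebras of $\mathcal O$ are $\mathbb K$ and $\mathcal O$. Moreover, $\mathfrak b=\mathfrak o(n)\otimes\mathcal O$.*

*Proof.* Let $\mathcal O'\ne\mathcal O$ be such a subalgebra. The image of $\mathcal O'\cap\mathfrak m$ in $\mathfrak m/\mathfrak m^2$ is a proper subspace.

If $\Lambda=0$, its stability under the fields $xZ$, where $x\in\mathfrak m$, gives $D(\mathcal O')\subset\mathfrak m$. If $\Lambda\ne0$, its stability under the fields $X_{x^2}$ gives $X_f(\mathcal O')\subset\mathfrak m$ for $f\in\mathfrak m$. By (9.4), these $X_f$ generate $D$, so again $D(\mathcal O')\subset\mathfrak m$. By (2.1), $\mathcal O'\cap\mathfrak m=0$.

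Next we show that $\mathfrak b$ is an $\mathcal O$-module. The algebra $\mathfrak b(0)$ is a sum of one or two simple ideals, all of whose derivations are inner. Let $I\subset\mathfrak b$ be a minimal ideal of $\mathfrak a$. By (B), it contains a subalgebra $S$ that maps isomorphically onto the image of $I$ in $\mathfrak b(0)$, which is one of these simple ideals. Then $\mathcal OI=S\otimes\mathcal O$, and $\mathfrak b\cap\mathcal OI=S\otimes\mathcal O'$ for a $D$-stable subalgebra $\mathcal O'$.

If $\mathcal O'=\mathbb K$, then $S$ is a direct summand of $\mathfrak a$, and we are in Case I. So $\mathcal OI\subset\mathfrak b$. If $\mathfrak b(0)$ has a second simple ideal, repeat the argument in the centralizer of $\mathcal OI$ in $\mathfrak b$. Thus $\mathfrak b=\mathcal O\mathfrak b$.

It remains to prove that $\mathfrak b(0)=\mathfrak o(n)$ when $\Lambda=0$. Choose $t\in\mathfrak m$ with $Z(t)(0)=1$, and let $s\in\mathfrak b$. For $u,v,y,z\in U$, evaluate at $0$:
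$$\theta(u,v,y,z)=\beta\big(\rho_t(su,v)y+\psi_{ts}(u)(v,y),\,z\big),\qquad s_{uv}=\beta(su,v),\qquad\beta_{uv}=\beta(u,v).$$
Symmetrizing $\theta$, that is, adding the transposed term, gives:

- $-\beta_{uv}s_{yz}$ for the pair $u,v$, by (3.2) with $h=ts$;
- $-\beta_{vy}s_{uz}$ for the pair $v,y$, by (9.3);
- $-\beta_{yz}s_{uv}$ for the pair $y,z$. Indeed, the result is a multiple of $\beta_{yz}$, and the factor is found by setting $v=y=z$.

Hence
$$\theta=\Phi-\tfrac12\big(\beta_{uv}s_{yz}+\beta_{yz}s_{uv}+\beta_{vy}s_{uz}-\beta_{vz}s_{uy}-\beta_{uy}s_{vz}+\beta_{uz}s_{vy}\big)$$
for an alternating 4-form $\Phi$.

Let $\mathfrak q\subset\mathfrak o(n)=\Lambda^2U$ be the orthogonal complement of $\mathfrak b(0)$ for the trace form. Since $\mathfrak n(0)\subset\mathfrak b(0)+\mathbb K$, the form $\theta$ vanishes on $\mathfrak q$ in its last two arguments. So for $q,q'\in\mathfrak q$, we get $\Phi(q,q')=\pm2\operatorname{tr}(qq's)$. The left side is symmetric in $q,q'$ and the right side is anti-symmetric, so both vanish. Therefore $[s,\mathfrak q]\subset\mathfrak b(0)$.

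But $\mathfrak b(0)$ is its own normalizer in $\mathfrak o(n)$, so $\mathfrak q$ is an ideal of $\mathfrak b(0)$. For $\mathfrak g(2)$, $\mathfrak{spin}(7)$, $\mathfrak{spin}(9)$ and $\mathfrak{sl}(2)\oplus\mathfrak{sp}(2l)$ with $l\ge2$, the dimension of $\mathfrak q$ is $7$, $7$, $84$ and $3(2l^2-l-1)$, respectively. None of these is the dimension of an ideal. ∎

Since $J\subset\mathfrak b$, the elements of $G_j$ with $j\ge1$ are $\mathcal O$-multilinear. So $G_j\subset\mathcal O\otimes\Lambda^{j+2}U$, and the bracket of these components is the $\mathcal O$-bilinear Poisson bracket.

**Lemma 9.3.** *Either $G_j=\mathcal O\otimes\Lambda^{j+2}U$ for $1\le j<n-2$, or else $n=6$, $\Lambda=0$, $G_1=\mathcal O\otimes\Lambda^3_+$ and $G_2=0$.*

*Proof.* We may assume that $n\ge4$. The $\mathfrak o(n)$-module $\Lambda^3U$ is non-trivial and irreducible, or is $\Lambda^3_+\oplus\Lambda^3_-$ if $n=6$. Since $G_1$ is a $\mathfrak b$-module, $G_1=\mathcal O\otimes P$ for a submodule $P\subset\Lambda^3U$.

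Take an orthonormal basis $\xi_i$ of $U$, the element $s=\xi_1\wedge\xi_2\in\mathfrak o(n)$, vectors $u,v\in\ker s$, and $x\in\mathfrak m$. Apply (3.2) with $h=xs$ to the pair $fu,v$. At $0$, it reads
$$-X_f(x)\,\beta(u,v)\,s=\psi_h(fu)(v,\cdot)+f\,\psi_h(v)(u,\cdot).$$
So $P\ne0$. If $\Lambda\ne0$, we can choose $f\in\mathfrak m$ with $X_f(x)$ invertible. Then $\psi_h(f\xi_3)(0)$ is a non-zero multiple of $\xi_1\xi_2\xi_3$, so $P=\Lambda^3U$ even if $n=6$.

If $P=\Lambda^3U$, then $G_1$ generates $\mathcal O\otimes\Lambda^jU$ for $3\le j<n$. If $P=\Lambda^3_+$, then $G_2=0$, because a 4-form with only self-dual contractions vanishes. Indeed, its contraction with $\xi_i$ does not involve $\xi_i$, whereas the Hodge dual of this contraction is divisible by $\xi_i$. ∎

### 9.3 A second filtration

We treat cases a) and b) together. Let $T$ be the space of values of $D$ at $0$, and let $m=\dim T$. Put $C=\{X_f(0)\mid f\in\mathfrak m\}$ in case a), and $C=0$ in case b).

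Evaluation at $0$ is a surjection $\mathfrak g\to T\oplus V(0)$. Let $\mathfrak g^0$ be its kernel, and let $\mathfrak g^{-1}$ be the preimage of $C\oplus V(0)$. The symbol of the bracket of two odd elements is $\sigma$ of their images in $V$. So Proposition 9.1 and (9.4) show that $\mathfrak g^0$ is a subalgebra preserving $\mathfrak g^{-1}$.

Put $\mathfrak g^{-2}=\mathfrak g$ and $\mathfrak g^{i+1}=\{x\in\mathfrak g^i\mid[x,\mathfrak g^{-1}]\subset\mathfrak g^i\}$ for $i\ge0$. Since $\mathfrak g^{-1}\supset\mathfrak g_{\bar1}$ generates $\mathfrak g$, this is a finite filtration. Its associated graded superalgebra $\Gamma$ embeds in the prolong of $\Gamma_{\le0}$, realized in $\mathfrak{vect}(m;\infty|r)$. There are three possibilities.

**Case a) with $T\ne C$.** Here $\Gamma_{-2}=\mathbb KZ(0)$. The bracket on $\Gamma_{-1}=C\oplus U$ is given by $\beta$ on $U$. By (9.4), on $C$ it is given by the non-degenerate form
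$$\omega(X_f(0),X_g(0))=\Lambda(f,g)(0).$$
So $\Gamma\subset\mathfrak k(m;\infty|n)$.

**Case a) with $T=C$.** By (9.4), an even element of $\mathfrak g^0$ multiplies $\omega$ and $\beta$ by the same factor $2c(0)$. An odd element of $\mathfrak g^0$ with image $v\in\mathfrak mV$ acts by $u\mapsto X_{\beta(u,v)}(0)$ and $X_f(0)\mapsto-\Lambda(f,v)(0)$. These two maps are adjoint to each other. So $\Gamma_0\subset\mathfrak{cosp}(n|m)$, and $\Gamma\subset\mathfrak{ch}(m;\infty|n)$.

**Case b).** Here $\Gamma_{\le0}$ is the non-positive part of $\mathfrak{vle}$.

**Lemma 9.4.** *In suitable standard coordinates, $\Gamma\subset\mathfrak{vect}(m;\underline N|r)$ for some $\underline N$ with $\dim\mathcal O(m;\underline N)=\dim\mathcal O$.*

*Proof.* Let $\hat{\mathfrak g}$ be the $p$-closure of $\mathfrak g$ in $\mathfrak{der}\,\mathfrak g$. Let $\hat{\mathfrak g}^0$ be the sum of $\mathfrak g^0_{\bar1}$ and the stabilizer of $\mathfrak m$ in $\hat{\mathfrak g}_{\bar0}$. If $\dim\mathcal O=p^M$, this stabilizer has codimension at most $M$. The codimension is exactly $M$, since $\mathcal O$ embeds in the restricted module coinduced from the stabilizer. So the superalgebra
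$$\mathcal F=\operatorname{Hom}_{u(\hat{\mathfrak g}^0)}(u(\hat{\mathfrak g}),\mathbb K)$$
has dimension $2^rp^M$.

Since $\mathfrak g$ generates $u(\hat{\mathfrak g})$, the superalgebra $\mathcal F$ embeds in $\operatorname{Hom}_{U(\mathfrak g^0)}(U(\mathfrak g),\mathbb K)$. The latter is filtered, with associated graded $\mathcal O(m;\infty|r)$. So $\operatorname{gr}\mathcal F$ is a $\Gamma$-stable graded subalgebra of $\mathcal O(m;\infty|r)$.

It contains the coordinates, because $\mathfrak g\cap\hat{\mathfrak g}^0=\mathfrak g^0$. Hence it contains the coefficients of all fields in $\Gamma$. Being stable under $\Gamma_{<0}$, it is also stable under all partial derivatives. Thus $\operatorname{gr}\mathcal F=F\otimes\Lambda(r)$, where the annihilator of $F$ in $\mathbb K[\partial_1,\dots,\partial_m]$ is a homogeneous Hopf ideal.

Such an ideal is generated by homogeneous additive polynomials. The coordinates have weights 1 and 2, and $p$ is odd. So each such polynomial is a $p^j$-th power of a linear form in derivatives of equal weight. After a linear change of coordinates, $F=\mathcal O(m;\underline N)$. The change can be chosen to preserve the standard forms, since every flag in a symplectic space has an adapted Darboux basis. ∎

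### 9.4 Identification

**The series $\mathfrak h$ and $\mathfrak k$.** Assume the first alternative of Lemma 9.3. We have $\Gamma\subset X$, where $X$ is $\mathfrak{ch}(m;\underline N|n)$ or $\mathfrak k(m;\underline N|n)$.

The preimage of $\mathfrak o(n)\otimes1$ in $\mathfrak g_{\bar0}$ preserves both filtrations, and acts on $G$ and on $\Gamma$ through $\mathfrak o(n)$. So $G$ and $\Gamma$ have the same $\mathfrak o(n)$-composition factors. The non-trivial ones are those of $\mathcal O\otimes\Lambda^jU$ for $0<j<n$.

The $\mathfrak o(n)$-module $X$ is completely reducible. By Lemma 9.4, it has exactly the same non-trivial factors. Hence $\Gamma$ contains the fields with generating functions in $\mathcal O(m;\underline N)\otimes\Lambda^jU$ for $0<j<n$. The subalgebra generated by these fields is an ideal of $X$. It contains the generating functions of degree $0$ in $\xi$ from $\mathcal O(m;\underline N)$, so the quotient is solvable. Thus $\Gamma\supset X^{(\infty)}$. This is item 4 of Theorem 1.2.

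**The two exceptions.** In the second alternative of Lemma 9.3, $\Lambda^3_-$ is not a composition factor of $G$, and hence not of $\Gamma$. So $\Gamma\subset X=\mathfrak{kas}(1;\underline N|6)$. In case b), $\Gamma\subset X=\mathfrak{vle}(3;\underline N|6)$.

In both cases, $X_{-2}$ acts on $X$ through the local algebra $\mathbb K[\partial]/(\partial_i^{p^{N_i}})$, whose dimension is $\dim\mathcal O$. So $\dim X\le z\dim\mathcal O$, where $z$ is the dimension of the centralizer of $X_{-2}$ in $X$.

For $\mathfrak{kas}$, this centralizer is $\mathbb K\oplus U\oplus\Lambda^2U\oplus\Lambda^3_+$, so $z=32$. On the other hand, $\dim G=(1+6+15+10)\dim\mathcal O$.

For $\mathfrak{vle}$, the centralizer is $X_{-2}\oplus X_{-1}\oplus\mathfrak{sl}(2)$. Indeed, by the formula $\varphi(u,v)=u\theta v-v\theta u$ of Section 7.1, the algebra $\mathfrak{sl}(2)$ acting on $\mathbb K^2\otimes\mathbb K^3$ has zero prolong. So $z=12$.

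On the other hand, the argument of Lemma 9.2 applies to $D=\mathfrak{vect}(3;\underline N)$, with the fields of $\mathfrak mD$ in place of $xZ$. It gives $\mathfrak b=\mathfrak{sl}(2)\otimes\mathcal O$. So $\dim G\ge(3+3+6)\dim\mathcal O$.

In both cases $\Gamma=X$. This is item 5, and Theorem 1.2 is proved. ∎

*Proof of Corollary 1.3.* For $p>5$, the algebra $\mathfrak{der}\,S/S$ is solvable for every simple Lie algebra $S$, see [St]. So an almost simple Lie algebra has exactly one non-abelian composition factor. It remains to consider $\mathfrak g$ as in Theorem 1.2.

In Section 7, the algebra $\mathfrak a$ has two or three non-abelian composition factors, all classical. In Sections 8 and 9, the ideal $\mathfrak b$ has one or two, all classical. The quotient $D=\mathfrak a/\mathfrak b$ is almost simple, by (W) or by Lemmas 8.2 and 9.2. ∎

## References

[Bl] Block R.E., Determination of the differentiably simple rings with a minimal ideal, *Ann. of Math.* **90** (1969), 433–459.

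[BGL] Bouarroudj S., Grozman P., Leites D., Classification of finite dimensional modular Lie superalgebras with indecomposable Cartan matrix, *SIGMA* **5** (2009), 060, arXiv:0710.5149.

[BLLS] Bouarroudj S., Lebedev A., Leites D., Shchepochkina I., Classification of simple Lie superalgebras in characteristic 2, *Int. Math. Res. Not.* (2023), no. 1, 54–94.

[BZ] Bouarroudj S., Zubkov A.N., Almost-simple algebraic supergroups, arXiv:2511.16293.

[CK] Cheng S.-J., Kac V.G., Structure of some $\mathbb Z$-graded Lie superalgebras of vector fields, *Transform. Groups* **4** (1999), 219–272; errata (with N. Cantarini), **9** (2004), 399–400.

[CM] Crainic M., Moerdijk I., Deformations of Lie brackets: cohomological aspects, *J. Eur. Math. Soc.* **10** (2008), 1037–1059.

[El] Elduque A., Some new simple modular Lie superalgebras, *Pacific J. Math.* **231** (2007), 337–359.

[EKO] Elduque A., Kamiya N., Okubo S., Simple $(-1,-1)$ balanced Freudenthal Kantor triple systems, *Glasgow Math. J.* **45** (2003), 353–372.

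[Ga] Galaev A.S., Irreducible complex skew-Berger algebras, *Differential Geom. Appl.* **27** (2009), 743–754.

[GM] Grabowski J., Marmo G., Non-antisymmetric versions of Nambu–Poisson and algebroid brackets, *J. Phys. A* **34** (2001), 3803–3809.

[K1] Kac V.G., Lie superalgebras, *Adv. Math.* **26** (1977), 8–96.

[K2] Kac V.G., Classification of infinite-dimensional simple linearly compact Lie superalgebras, *Adv. Math.* **139** (1998), 1–55.

[L] Leites D., Towards classification of simple finite dimensional modular Lie superalgebras, *J. Prime Res. Math.* **3** (2007), arXiv:0710.5638.

[LSS] Liebeck M.W., Saxl J., Seitz G.M., Factorizations of simple algebraic groups, *Trans. Amer. Math. Soc.* **348** (1996), 799–822.

[Me] Meyer P., Classification of finite-dimensional Lie superalgebras whose even part is a three-dimensional simple Lie algebra over a field of characteristic not two or three, arXiv:1709.02947.

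[Sh] Shchepochkina I., The five exceptional simple Lie superalgebras of vector fields and their fourteen regradings, *Represent. Theory* **3** (1999), 373–415.

[Sk] Skryabin S.M., Modular Lie algebras of Cartan type over algebraically non-closed fields. I, II, *Comm. Algebra* **19** (1991), 1629–1741; **23** (1995), 1403–1453.

[St] Strade H., *Simple Lie algebras over fields of positive characteristic*, Vols. I–III, de Gruyter, Berlin, 2004–2013.

[SF] Strade H., Farnsteiner R., *Modular Lie algebras and their representations*, Marcel Dekker, New York, 1988.

[W] Wilson R.L., Classification of generalized Witt algebras over algebraically closed fields, *Trans. Amer. Math. Soc.* **153** (1971), 191–210.

[Z] Zubkov A.N., Quasi-reductive supergroups with small even parts, arXiv:2602.14597.
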